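\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\title{Testing $C_k$-freeness in bounded-arboricity graphs:\\ almost-linear lower bounds and faster testers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing $C_k$-freeness, for fixed $k\geq 6$, in $n$-vertex graphs of constant arboricity and unbounded degree. Eden, Levi and Ron (ICALP 2024) proved that one-sided error testers need $\Omega(n^{1/3})$ queries, that $O(n^{1-1/\lfloor k/2\rfloor})$ queries suffice, and that $\tO(n^{1/2})$ suffice for $k=6$. For a small constant proximity parameter we prove the following.
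\begin{enumerate}
\item Every tester, even with two-sided error, needs $n^{1-O(\sqrt{(\log k)/k})}$ queries. If $4\nmid k$, the bound is $n^{1-O(1/\sqrt k)}$. Thus the exponent of the query complexity tends to $1$ as $k$ grows.
\item For every $k\geq 6$ there is a one-sided error tester that makes $\tO(n^{1-1/\lfloor (k+2)/4\rfloor})$ queries.
\item For every $k\geq 6$ other than $8$, two-sided error testers need $n^{1/2-o(1)}$ queries. For $k=8$, one-sided error testers need $\Omega(n^{3/8})$.
\end{enumerate}
This improves the lower bound for all $k\geq 6$ and the upper bound for all $k\geq 7$. It also shows that the query complexity is $n^{1/2\pm o(1)}$ for $k=6$, $7$ and $9$.
\end{abstract}

\section{Introduction}

Suppose that a constant fraction of the edges of a graph must be deleted in order to destroy all of its $k$-cycles. How much of the graph must be read in order to find one such cycle? When the degrees are bounded, constantly many queries suffice~\cite{GR}. In general sparse graphs, even triangles require $\Omega(\sqrt n)$ queries~\cite{AKKR}. Graphs of bounded arboricity lie between these two classes: they have no dense subgraphs, but they may have vertices of very high degree. In such graphs triangle-freeness can be tested with essentially no dependence on $n$~\cite{Levi}.

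Eden, Levi and Ron~\cite{ELR} discovered that longer cycles behave differently. They showed that for constant arboricity the query complexity is $\widetilde\Theta(n^{1/4})$ when $k=4,5$. For $k\geq 6$ they gave a lower bound of $\Omega(n^{1/3})$ for one-sided error, an upper bound of $O(n^{1-1/\lfloor k/2\rfloor})$, and an upper bound of $\tO(n^{1/2})$ for $k=6$. To our knowledge these are the best bounds to date. They do not determine the exponent for any $k\geq 6$. They also leave open whether some fixed power of $n$ below $1$, such as $\sqrt n$, suffices for all $k$.

\subsection{Our results}

Throughout, $k$, the arboricity bound $\alpha$ and the proximity parameter $\eps$ are constants. Our algorithm uses degree and neighbor queries. Our lower bounds also allow pair queries, and they hold for $\alpha=2$ and every $\eps\leq 1/(20k^2)$.

Our main result is that no fixed power of $n$ below $1$ suffices. Let $t(k)$ be the smallest integer $t\geq 2$ such that $2t$ does not divide $k$. Then $t(k)=2$ when $4\nmid k$. In general $t(k)=O(\log k)$, because $\mathrm{lcm}(1,\dots,t(k)-1)$ divides $k$.

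\begin{theorem}\label{thm:main}
Every two-sided error tester for $C_k$-freeness in $n$-vertex graphs of arboricity at most $2$ makes $\Omega\big(n^{1-30\sqrt{t(k)/k}}\big)$ queries.
\end{theorem}

On the algorithmic side, we roughly double the saving in the exponent, from $2/k$ to $4/k$.

\begin{theorem}\label{thm:ub}
For every $k\geq 6$ there is a one-sided error tester for $C_k$-freeness in $n$-vertex graphs of constant arboricity that makes $\tO\big(n^{1-1/\lfloor (k+2)/4\rfloor}\big)$ queries.
\end{theorem}

We have not optimized the constant in Theorem~\ref{thm:main}, and that theorem is useful only for large $k$. The next two bounds cover small $k$.

\begin{theorem}\label{thm:sqrt}
Let $k\geq 6$ and $k\neq 8$. Every two-sided error tester for $C_k$-freeness in $n$-vertex graphs of arboricity at most $2$ makes at least $n^{1/2}\cdot 2^{-O(\sqrt{\log n})}$ queries.
\end{theorem}

\begin{theorem}\label{thm:eight}
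Every one-sided error tester for $C_8$-freeness in $n$-vertex graphs of arboricity at most $2$ makes $\Omega(n^{3/8})$ queries.
\end{theorem}

\begin{corollary}
For $k\in\{6,7,9\}$, the query complexity of testing $C_k$-freeness in graphs of constant arboricity $\alpha\geq2$ is $n^{1/2\pm o(1)}$, for both one-sided and two-sided error.
\end{corollary}

The table gives the resulting range for the exponent of $n$ in the one-sided error query complexity.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc}
$k$ & $6$ & $7$ & $8$ & $9$ & $10,11$ & large\\ \hline
\cite{ELR} & $[\frac13,\frac12]$ & $[\frac13,\frac23]$ & $[\frac13,\frac34]$ & $[\frac13,\frac34]$ & $[\frac13,\frac45]$ & $[\frac13,\,1-\frac2k]$\\
here & $\frac12$ & $\frac12$ & $[\frac38,\frac12]$ & $\frac12$ & $[\frac12,\frac23]$ & $\big[1-O\big(\sqrt{(\log k)/k}\big),\,1-\frac4{k+2}\big]$
\end{tabular}
\end{center}
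We do not determine the exact exponent for $k=8$ or for $k\geq 10$. In particular, its distance from $1$ is only shown to lie between $\Omega(1/k)$ and $O(\sqrt{(\log k)/k})$.

\subsection{A high-level discussion of the algorithm and the lower bounds}

As observed in~\cite{ELR}, a graph of constant arboricity that is far from $C_k$-free has $\Omega(n)$ $k$-cycles in which no two high-degree vertices are adjacent. Such a cycle consists of $\ell\leq k/2$ high-degree vertices, which we call \emph{hubs}, and $\ell$ paths of low-degree vertices between them, which we call \emph{links}.

\paragraph{The algorithm.}
The general tester of~\cite{ELR} samples low-degree vertices and waits until all links of one cycle are hit. We also sample hubs and read their neighborhoods. A hub exposes two links of each cycle through it, so $\lceil\ell/2\rceil$ hits should be enough. This can fail if the cycles share too many hubs. However, cycles that share two hubs can exchange their arcs between those hubs, and the resulting abundance of paths makes such an arc cheap to find. We show that this gain always compensates for the loss.

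\paragraph{The square-root lower bound.}
We start from a Ruzsa--Szemer\'edi graph, in which every edge lies in exactly one triangle, and replace its edges by paths. The new graph has hubs of degree $n^{1/2-o(1)}$. A pair query no longer tells whether two hubs are linked, and closing a triangle forces the tester to search through the neighbors of a hub.

\paragraph{The almost-linear lower bound.}
Beyond $\sqrt n$ queries, a tester can use the birthday paradox to find many cycles, and it can learn from them. We take a random layered graph, color its edges at random, and label each edge by an element of a small group. The labels on a cycle that goes once around the layers can sum to zero only if the cycle is monochromatic. The tester sees the labels but not the colors, and it must find a zero-sum cycle.

A color has several coordinates. The part of the label that checks the $j$th coordinate is hidden by random masks, which cancel only along cycles that are monochromatic in the first $j-1$ coordinates. Thus the tester must learn the coordinates in order. It learns about the next coordinate only by closing cycles that are monochromatic in the previous ones, and each such cycle is worth $O(\log n)$ bits. We show that the number of these cycles drops by a polynomial factor with each coordinate, until the tester can no longer close a long monochromatic cycle.

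\subsection{Related work}

From~\cite{ELR} we take the split into low-degree and high-degree vertices, the pruning of a family of disjoint cycles, and the idea of subdividing a hard instance for triangle-freeness. Graphs built from Behrend sets~\cite{Behrend,RS} were used for lower bounds in the general graph model by Alon, Kaufman, Krivelevich and Ron~\cite{AKKR}. The use of two-fold covers to obtain two-sided error bounds also follows that paper. Fei~\cite{Fei} combines these two tools in a sample-based model.

Recursive constructions that withstand the discovery of many cycles were developed by Behnezhad, Roghani and Rubinstein~\cite{BRR} for approximating the size of a maximum matching. Our hierarchy of colors is in the same spirit, although the construction and its analysis are different. Czumaj, Peng and Wang~\cite{CPW} recently proved near-linear lower bounds for testing acyclicity of bounded-degree directed graphs, where the cycle length is unrestricted.

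Other work following~\cite{ELR} asks when the query complexity is independent of $n$. It treats graphs of bounded admissibility~\cite{AGLLR} and of bounded expansion~\cite{HKMPV}. Lachish, Levi, Newman and Reidl~\cite{LLNR} characterize the properties of bounded-degeneracy graphs that are testable in this sense with one-sided error and random neighbor queries.

\subsection{Organization}

Section~\ref{sec:prel} sets up the model and a construction shared by the lower bounds. Theorems~\ref{thm:ub}, \ref{thm:sqrt}, \ref{thm:main} and~\ref{thm:eight} are proved in Sections~\ref{sec:ub}, \ref{sec:sqrt}, \ref{sec:main} and~\ref{sec:eight}, respectively. Appendix~\ref{app:prob} contains a tail bound used in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

The input is a simple graph $G$ with $n$ vertices and $m$ edges. A tester knows $n$, $\alpha$ and $\eps$. It may ask for the degree $\deg(v)$ of a vertex, for the $i$th neighbor of a vertex, or whether two vertices are adjacent. The graph is \emph{$\eps$-far} from $C_k$-free if more than $\eps m$ edges must be removed to destroy all $k$-cycles. A tester must reject such graphs with probability at least $2/3$. It must accept $C_k$-free graphs with probability at least $2/3$ (two-sided error) or $1$ (one-sided error).

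As in~\cite{ELR}, we assume $m=\Omega(n)$. All our hard instances have $m\geq n/2$. Hidden constants may depend on $k$, $\alpha$ and $\eps$, and $\tO$ hides polylogarithmic factors. Logarithms are to base $2$. We use the Paley--Zygmund inequality: $\Pr[X\geq \Ex[X]/2]\geq \Ex[X]^2/(4\Ex[X^2])$ for $X\geq 0$.

\paragraph{Base graphs and subdivided lifts.}
A \emph{base graph} is a multigraph on vertex sets $V_0,\dots,V_{\ell-1}$, each of size $B$, where $\ell\geq3$ and indices are taken modulo $\ell$. Every edge goes from some $V_i$ to $V_{i+1}$, and is then said to be in \emph{layer} $i$. Every vertex has $d$ numbered \emph{out-ports} and $d$ numbered \emph{in-ports}, each holding one edge. A cycle is \emph{transversal} if it has exactly one edge in each layer. Every edge $e$ carries a \emph{voltage} $g(e)$ in a finite abelian group $\Gamma$. The voltage of a transversal cycle is the sum of the voltages of its edges.

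Given integers $\lambda_0,\dots,\lambda_{\ell-1}\geq 2$ with sum $k$, the \emph{subdivided lift} $G$ is defined as follows. It has a \emph{hub} $(v,\gamma)$ for each base vertex $v$ and each $\gamma\in\Gamma$. For each edge $e$ from $v$ to $w$ in layer $i$, and each $\gamma\in\Gamma$, it has a path of $\lambda_i$ edges from $(v,\gamma)$ to $(w,\gamma+g(e))$. An inner vertex of this path is named by the out-port of $e$, by $\gamma$, and by its place on the path. Hubs list their neighbors in port order.

The graph $G$ is simple, with $kBd|\Gamma|$ edges and $\Theta(Bd|\Gamma|)$ vertices. Every edge has an endpoint of degree $2$, so the arboricity is at most $2$. A transversal cycle of voltage zero gives $|\Gamma|$ edge-disjoint $k$-cycles in $G$.

A \emph{port query} names a port and returns the port at the other end of its edge, together with the voltage of that edge. Both ports and the edge are then called \emph{revealed}. By the choice of names, any query to $G$ can be answered using at most one port query. It therefore suffices to prove lower bounds for port queries. In each of our constructions, the number of vertices changes by a factor of $1+o(1)$ between consecutive values of the size parameter. Adding $o(n)$ isolated vertices thus gives instances for all large $n$.

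\section{An upper bound of $\tO(n^{1-1/\lfloor (k+2)/4\rfloor})$ for testing $C_k$-freeness}\label{sec:ub}

Set
\[
c=\lfloor (k+2)/4\rfloor,\qquad p=n^{-1/c},\qquad \theta=4\alpha/\eps .
\]
Then $c\geq 2$, $2c\geq\lfloor k/2\rfloor$ and $pn=p^{-(c-1)}$. A vertex is \emph{light} if its degree is at most $\theta$, and \emph{heavy} otherwise.

To \emph{scan} a light vertex is to run a BFS from it to depth $k$, expanding only light vertices. This takes $O(1)$ queries. To \emph{$\nu$-probe} a heavy vertex is to pick each of its neighbors independently with probability $\rho_\nu=\min\{1,(\log^2 n)/\nu\}$, and to scan the picked neighbors that are light.

\medskip\noindent
\textsf{Test-$C_k$-freeness}$(n,\eps,\alpha)$
\begin{enumerate}
\item Perform $(\log n)^A$ independent \emph{rounds}, for a sufficiently large constant $A$. In each round:
\begin{enumerate}
\item\label{st:scan} Select each vertex with probability $p$, and scan the selected light vertices.
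\item\label{st:probe} Select each vertex with probability $p$ once more. For each selected light vertex, each heavy neighbor $v$ of it, and each $\nu\in\{1,2,4,\dots\}$ with $\nu\leq\deg(v)$, toss a new coin and $\nu$-probe $v$ with probability $\nu/\deg(v)$.
\end{enumerate}
\item Reject if and only if the revealed edges contain a $C_k$.
\end{enumerate}

We first find a convenient family of cycles. The proof combines the pruning of~\cite{ELR} with color coding~\cite{AYZ}.

\begin{claim}\label{clm:family}
Suppose $G$ is $\eps$-far from $C_k$-free. Then there is a family $\calC$ of $\Omega(n)$ $k$-cycles, each with its vertices numbered in cyclic order by $\Z_k$, such that:
\begin{enumerate}
\item\label{it:num} A vertex has the same number in all cycles of $\calC$ that contain it. The set of numbers given to heavy vertices is the same in all cycles, and no two of these numbers are consecutive.
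\item\label{it:light} No light vertex lies on two cycles of $\calC$.
\item\label{it:crowd} For each number, the vertices with that number either all have degree at least $pn$ or all have degree less than $pn$.
\item\label{it:deg} A heavy vertex $v$ that lies on a cycle of $\calC$ lies on $\Omega(\deg(v))$ of them.
\end{enumerate}
\end{claim}

\begin{proof}
There are at most $2m/\theta$ heavy vertices, and they span at most $2\alpha m/\theta=\eps m/2$ edges. Discard these edges, and take a maximal family of $k$-cycles that share no light vertex. Removing all edges at their light vertices destroys every remaining $k$-cycle. Hence the family has at least $\eps m/(2k\theta)$ members.

Number each cycle, and give each vertex of $G$ a random element of $\Z_k$. Keep the cycles on which the two numberings agree. For some outcome, at least a $k^{-k}$ fraction is kept. The pigeonhole principle now gives Items~\ref{it:num}--\ref{it:crowd} at the cost of a constant factor.

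Finally, as long as some heavy $v$ lies on at least one but fewer than $\beta\deg(v)$ remaining cycles, delete those cycles. At most $2\beta m$ cycles are deleted in total. For a small constant $\beta>0$, this is at most half of the family.
\end{proof}

Let $\ell\leq 2c$ be the number of heavy vertices on each cycle of $\calC$. If $\ell\leq1$, then scanning any light vertex of such a cycle reveals all of it, and Step~\ref{st:scan} succeeds with probability $1-o(1)$. So assume $\ell\geq2$.

For $\omega\in\calC$, let $v_0(\omega),\dots,v_{\ell-1}(\omega)$ be its heavy vertices in order. We call them its \emph{hubs} at \emph{positions} $0,\dots,\ell-1$, taken modulo $\ell$. \emph{Link $i$} of $\omega$ is its subpath from $v_i(\omega)$ to $v_{i+1}(\omega)$. A position is \emph{crowded} if its hubs have degree at least $pn$.

The \emph{arc} $[i,j]$ consists of positions $i,i+1,\dots,j$ and links $i,\dots,j-1$. A hub at position $i$ is \emph{joined} to a hub at position $j$ if the revealed edges contain a path between them made of links $i,\dots,j-1$, possibly of different cycles of $\calC$. By Item~\ref{it:num}, a hub that is joined to itself along $[i,i+\ell]$ lies on a revealed $C_k$.

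We use three facts about a single round.
\begin{description}
\item[(F1)] Step~\ref{st:scan} reveals each link with probability at least $p$.
\item[(F2)] For a hub $v$ and a power of two $\nu\leq\min\{\deg(v),1/p\}$, the hub $v$ is $\nu$-probed with probability $\Omega(p\nu)$.
\item[(F3)] A $\nu$-probe of $v$ reveals each link at $v$ with probability $\rho_\nu$, independently.
\end{description}
For (F1), count only the selection of one fixed inner vertex of the link. For (F3), count only the picking of its vertex adjacent to $v$. For (F2), count only probes caused by successors of $v$ on cycles of $\calC$. There are $\Omega(\deg(v))$ successors, and each causes the probe with probability $p\nu/\deg(v)$. By Item~\ref{it:light}, different hubs have disjoint sets of successors. So if one value of $\nu$ is fixed for each hub, all the events in (F1) and (F2) are independent. By ignoring some successes at random, we may take their probabilities to be exactly $\kappa p$ and $\kappa p\nu$, for a constant $\kappa>0$.

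We say that the algorithm \emph{attains} a goal if polylogarithmically many further rounds achieve it with probability $1-n^{-\omega(1)}$. It is enough that a single round achieves the goal with inverse polylogarithmic probability. Polynomially many attainable goals can be attained simultaneously, and constantly many can be attained one after another.

\begin{claim}\label{clm:path}
Let $[i,j]$ be an arc with $x<\ell$ links. Let $\calF\subseteq\calC$ be nonempty, with $|\calF|=\Omega(p^{-\lceil x/2\rceil})$. Then the algorithm attains the goal that $v_i(\omega)$ is joined to $v_j(\omega')$ for some $\omega,\omega'\in\calF$.
\end{claim}

\begin{proof}
We use induction on $x$. The case $x=0$ is trivial, and the case $x=1$ follows from (F1). For $x\geq2$, let $D_v$ be the number of $\omega\in\calF$ with $v_{i+1}(\omega)=v$.

Suppose first that the hubs with $D_v\geq1/p$ carry at least half of $\calF$. For each such $v$, one round reveals link $i$ of one of its $D_v$ cycles with constant probability. We attain this for all such $v$. Then we apply the induction hypothesis to the cycles through these hubs and the arc $[i+1,j]$.

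Otherwise, we consider only the hubs with $1\leq D_v<1/p$, which carry at least half of $\calF$.

If $x\geq3$, let $X$ be the sum of $D_v$ over those that are $1$-probed in one round. Then $\Ex[X]=\Omega(p|\calF|)=\Omega(1/p)$ and $\Ex[X^2]\leq\Ex[X]^2+\Ex[X]/p$. So $X=\Omega(p|\calF|)$ with constant probability. Links $i$ and $i+1$ of these $X$ cycles are revealed, and we apply the induction hypothesis to them and the arc $[i+2,j]$.

If $x=2$, let $\nu_v$ be the largest power of two not exceeding $D_v$. Since $\sum_v p\nu_v=\Omega(1)$, some $v$ is $\nu_v$-probed with constant probability. By (F3), with probability $1-o(1)$ this probe reveals link $i$ of one of its $D_v$ cycles and link $i+1$ of one of them.
\end{proof}

\begin{claim}\label{clm:crowded}
Suppose that $\ell<2c$ and some position is crowded, or that $\ell=2c$ and there are crowded positions of both parities. Then the algorithm attains the goal of revealing a $C_k$.
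\end{claim}

\begin{proof}
Renumber the positions cyclically so that $0$ is crowded. When $\ell=2c$, we can also arrange that some odd position $j\leq c$ is crowded.

For a hub $v$ at position $0$, let $\calC_v$ be the set of cycles of $\calC$ through $v$. Let $\nu_v$ be the largest power of two not exceeding $\deg(v)/(pn)$. We have $\sum_v p\nu_v=\Omega(\sum_v\deg(v)/n)=\Omega(1)$. So with constant probability some $v$ is $\nu_v$-probed in a given round. Fix such a $v$.

This probe reveals each link at $v$ with probability at least $\min\{1,pn\log^2n/\deg(v)\}$. Recall that $\deg(v)\geq pn$ and $p^2n\geq1$. By the Chernoff bound, the following holds with probability $1-n^{-\omega(1)}$ for each fixed nonempty $\calF\subseteq\calC_v$ and each $\beta\in\{1,p\}$:
\begin{quote}
$(*)$ If $|\calF|=\Omega(\beta\deg(v))$, then link $0$ is revealed for a nonempty set of $\Omega(\beta pn)$ cycles of $\calF$. The same is true of link $\ell-1$.
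\end{quote}

If $\ell<2c$, apply $(*)$ to $\calC_v$. This gives $\Omega(p^{-(c-1)})$ cycles through $v$ whose link $0$ is revealed. The arc $[1,\ell]$ has at most $2c-2$ links, so Claim~\ref{clm:path} closes a cycle through $v$.

Now let $\ell=2c$. There are at most $2m/(pn)=O(1/p)$ hubs at position $j$. Partition $\calC_v$ into classes according to $v_j(\omega)$, and call a class \emph{big} if it has at least half the average size. Each big class has $\Omega(p\deg(v))$ members, and the big classes together contain at least half of $\calC_v$.

By $(*)$, each big class has $\Omega(p^2n)=\Omega(p^{-(c-2)})$ cycles whose link $0$ is revealed. Since $j\leq c$ is odd and $c\geq 2$, we have $(j-1)/2\leq c-2$. Hence Claim~\ref{clm:path} on the arc $[1,j]$ joins $v$ to the hub at position $j$ of every big class.

By $(*)$ again, the union of the big classes has $\Omega(p^{-(c-1)})$ cycles whose link $\ell-1$ is revealed. The arc $[j,\ell-1]$ has at most $2c-2$ links. Applying Claim~\ref{clm:path} to these cycles and this arc closes a cycle through $v$.
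\end{proof}

\begin{claim}\label{clm:spread}
Suppose that none of the positions $1,3,\dots,2\lfloor\ell/2\rfloor-1$ is crowded. Then the algorithm attains the goal of revealing a $C_k$.
\end{claim}

\begin{proof}
Call these positions \emph{centers}. For distinct centers $z,z'$, define the \emph{gap} $y(z,z')\in\{1,\dots,c-1\}$ to be $(z'-z)/2$ modulo $c$. Since $\ell\leq2c$, the arc from $z$ forward to $z'$ has at most $2y(z,z')$ links. Call this arc \emph{rich} for $\omega$ if at least $p^{-y(z,z')}$ cycles of $\calC$ have the same hubs as $\omega$ at both $z$ and $z'$.

Let $\calF\subseteq\calC$ be a set of $\Omega(n)$ cycles that all have the same rich arcs. By Claim~\ref{clm:path}, we attain the goal that $v_z(\omega)$ is joined to $v_{z'}(\omega)$ for every $\omega\in\calF$ and every rich arc from $z$ to $z'$.

Choose rich arcs, no two sharing a position, that together contain as many centers as possible. Let $Z$ be the set of remaining centers. No arc between two members of $Z$ is rich. Indeed, each chosen arc lies inside such an arc or is disjoint from it, so a rich one would improve the choice.

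We split the links outside the chosen arcs into \emph{pieces}. Each $z\in Z$ gives a piece consisting of links $z-1$ and $z$. Every other link forms a piece by itself. Such a link is incident to an end of a chosen arc (one link per end), or it is link $\ell-1$ and $\ell$ is odd. Hence the number $s$ of pieces is at most $\lceil\ell/2\rceil\leq c$.

The \emph{token} of $\omega$ at a piece is the hub $v_z(\omega)$ for a piece of the first kind, and the corresponding link of $\omega$ for a piece of the second kind. Let $I$ be a nonempty set of pieces that does not consist of $c$ centers. We claim that, for each $\omega\in\calF$,
\begin{equation}\label{eq:spread}
\text{at most }p^{-(c-|I|)}\text{ cycles of }\calF\text{ have the same tokens as }\omega\text{ on }I .
\end{equation}
If $I$ contains a single-link piece, its token determines the cycle. If $I$ is one center, then \eqref{eq:spread} holds because that center is not crowded. Otherwise $I$ consists of between $2$ and $c-1$ centers, and the gaps between cyclically consecutive ones sum to $c$. The smallest gap $y$ satisfies $y\leq c-|I|$. This is clear for $y=1$, and for $y\geq2$ it follows from $c\geq y|I|\geq y+|I|$. The corresponding arc is not rich, which proves~\eqref{eq:spread}.

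\smallskip\noindent\textsf{The case $|Z|<c$.}
Say that a hub is \emph{hit} if it is $1$-probed, and a link is hit if the event in (F1) occurs. Let $X$ count the cycles of $\calF$ all of whose tokens are hit in one round. If $X>0$, a $C_k$ is revealed. We have $\Ex[X]=|\calF|(\kappa p)^s=\Omega(p^{s-c})$. Classifying pairs of cycles by the set $I$ of pieces on which their tokens agree, we get from~\eqref{eq:spread} that
\[
\Ex[X^2]\leq\Ex[X]^2+\Ex[X]\sum_{I\neq\emptyset}p^{-(c-|I|)}(\kappa p)^{s-|I|}=O(\Ex[X]^2).
\]
So $X>0$ with constant probability.

\smallskip\noindent\textsf{The case $|Z|=c$.}
Here $\ell=2c$ and no arc is rich. Group the cycles of $\calF$ by their $c$-tuple of tokens. Each group has fewer than $1/p$ members. For some $\mu$, there are $\Omega(n/(\mu\log n))$ groups with size in $[\mu,2\mu)$, and we keep only these. Let $\nu$ be the largest power of two not exceeding $\sqrt\mu$.

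Let $X$ count the groups all of whose $c$ hubs are $\nu$-probed in one round. Then $\Ex[X]=\Omega(\nu^c/(\mu\log n))$. By~\eqref{eq:spread}, at most $p^{-(c-|I|)}/\mu$ groups agree with a given group on a nonempty proper subset $I$ of the centers. Therefore
\[
\Ex[X^2]\leq\Ex[X]^2+\Ex[X]\cdot\big(1+O(\nu^c/\mu)\big).
\]
Since $\nu^c\geq\nu^2>\mu/4$, we obtain $\Pr[X>0]=\Omega(1/\log n)$.

Suppose that all $c$ hubs of some group are probed. Between any two consecutive ones, the group provides at least $\mu\geq\nu^2$ two-link paths. Each is revealed independently with probability $\rho_\nu^2$. So with probability $1-o(1)$ all $c$ consecutive pairs are joined, and a $C_k$ is revealed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The algorithm never rejects a $C_k$-free graph. Suppose $G$ is $\eps$-far and $\ell\geq2$. If Claim~\ref{clm:crowded} does not apply, then Claim~\ref{clm:spread} applies after a cyclic renumbering of the positions. So the algorithm rejects with probability $1-o(1)$.

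Each coin toss in Step~\ref{st:probe} leads to $O\big(\frac{\nu}{\deg(v)}\cdot\deg(v)\rho_\nu\big)=O(\log^2n)$ queries in expectation. The expected total number of queries is therefore $\tO(pn)$. We stop and accept if ten times this bound is exceeded, which lowers the rejection probability by at most $1/10$.
\end{proof}

\section{A lower bound of $n^{1/2-o(1)}$ for $k\geq6$, $k\neq8$}\label{sec:sqrt}

Behrend~\cite{Behrend} showed that there is a set $S\subseteq\{1,\dots,N\}$ of size $N\cdot2^{-O(\sqrt{\log N})}$ in which $a+a'=2a''$ holds only when $a=a'=a''$. Take a largest such set, and let $\ell=3$, $B=2N+1$ and $d=|S|$.

Identify each $V_i$ with $\Z_B$. For all $x\in\Z_B$ and $a\in S$, place a triangle on $x\in V_0$, $x+a\in V_1$ and $x+2a\in V_2$. This base graph is simple, and each of its edges lies in exactly one triangle~\cite{RS}. At every vertex, assign the edges to the ports uniformly at random.

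Let $\Gamma=\Z_2$ and $\sigma\in\{0,1\}$. Independently for each triangle, choose three uniformly random voltages with sum $\sigma$. Choose $\lambda_0,\lambda_1,\lambda_2\in\{\lfloor k/3\rfloor,\lceil k/3\rceil\}$ with sum $k$, and let $G_\sigma$ be the subdivided lift.

\begin{claim}\label{clm:RS-far}
The graph $G_1$ is $C_k$-free, and $G_0$ is $\eps$-far from $C_k$-free for every $\eps<1/k$.
\end{claim}

\begin{proof}
The edges of $G_0$ can be partitioned into $k$-cycles. In $G_1$, no cycle passes through only two hubs, because the base graph is simple. No cycle passes through exactly three, because no triangle has voltage zero. Any other cycle has length at least $4\lfloor k/3\rfloor$, which exceeds $k$ for $k\geq6$, $k\neq8$.
\end{proof}

\begin{claim}\label{clm:RS-hard}
An algorithm making $q\leq d/\log^2B$ port queries reveals all three edges of some triangle with probability $o(1)$.
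\end{claim}

\begin{proof}
Given the past, the edge at an unrevealed port of a vertex is uniform among the unrevealed edges on that side of the vertex. There are at least $d/2$ such edges.

For a base vertex $w$, let $M_w$ be the set of edges opposite to $w$ in the triangles through $w$. Since every edge lies in only one triangle, $M_w$ is a matching. So each query reveals a new edge of $M_w$ with conditional probability at most $2/d$. Let $L=\lceil\log B\rceil$. The probability that $L$ edges of $M_w$ are revealed is at most $\binom qL(2/d)^L\leq(2q/d)^L=o(1/B)$. Thus, with probability $1-o(1)$, every $M_w$ has fewer than $L$ revealed edges at all times.

A query at $w$ can complete a triangle only if the edge opposite to $w$ is already revealed. As long as the bound above holds, this happens with probability at most $2L/d$ per query. The total probability is at most $2qL/d+o(1)=o(1)$.
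\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Any two voltages on a triangle are independent and uniform. Hence a sequence of answers that contains no complete triangle is equally likely for $\sigma=0$ and $\sigma=1$. By Claims~\ref{clm:RS-far} and~\ref{clm:RS-hard}, a tester needs more than $d/\log^2B$ queries. Since $n=\Theta(Bd)=O(B^2)$, this is at least $n^{1/2}\cdot2^{-O(\sqrt{\log n})}$.
\end{proof}

\section{A lower bound of $n^{1-O(\sqrt{(\log k)/k})}$ for testing $C_k$-freeness}\label{sec:main}

\subsection{The construction}

Let $t=t(k)$ and $\ell=\lfloor k/(2t)\rfloor+1$. Set $\lambda_1=\dots=\lambda_{\ell-1}=t$ and $\lambda_0=k-(\ell-1)t$. Since $2t\nmid k$, we have $\lambda_0>k/2$.

Let $r$ be the largest integer with $26r(r+1)\leq\ell-1$. If $r=0$, then $k<104t$ and Theorem~\ref{thm:main} is trivial. So assume $r\geq1$. For large $B$, define
\begin{gather*}
\eta=\frac2{3(r+1)},\qquad b=\Big\lfloor\big(B/(2\ell)\big)^{1/(\ell-1)}\Big\rfloor,\\
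K_j=\Big\lceil B^{\eta/(j(j+1))}\Big\rceil\ \ (1\leq j<r),\qquad K_r=\Big\lceil B^{\eta/r}/b\Big\rceil .
\end{gather*}
Note that $\eta/r>1/(\ell-1)$, so all of $b,K_1,\dots,K_r$ grow polynomially with $B$. Let $K^*=K_1\cdots K_r$, $d=bK^*$ and $d_j=d/(K_1\cdots K_j)$. The exponents telescope, giving
\[
d_j=\Theta\big(B^{\eta/(j+1)}\big)\quad(0\leq j<r),\qquad d_r=b .
\]

\paragraph{The base graph and its colors.}
Independently for each $i$, match the $Bd$ out-ports of $V_i$ to the $Bd$ in-ports of $V_{i+1}$ uniformly at random. Give each edge an independent uniform \emph{color} $a=(a_1,\dots,a_r)\in[K_1]\times\dots\times[K_r]$. We write $a_{\leq j}$ for the first $j$ coordinates, so $a_{\leq0}$ is empty.

\paragraph{The voltages.}
Let $\Gamma_j=\Z_{\ell K_j}\times\Z_{\ell K_j^2}$ for $1\leq j\leq r$, let $\Gamma_{r+1}=\Z_2$, and let $\Gamma=\Gamma_1\times\dots\times\Gamma_{r+1}$. For each $1\leq j\leq r+1$, each base vertex $v$ and each possible prefix $a_{\leq j-1}$, choose an independent uniform \emph{mask} $\phi_j(v,a_{\leq j-1})\in\Gamma_j$.

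Let $s_0=-(\ell-1)$ and $s_1=\dots=s_{\ell-1}=1$, and let $\sigma\in\{0,1\}$. An edge $e$ from $v$ to $w$ in layer $i$, with color $a$, receives the voltage $g(e)=(g_1(e),\dots,g_{r+1}(e))$, where
\begin{align*}
g_j(e)&=s_i\cdot(a_j,a_j^2)+\phi_j(w,a_{\leq j-1})-\phi_j(v,a_{\leq j-1})\qquad(1\leq j\leq r),\\
g_{r+1}(e)&=\sigma\cdot\mathbf 1[i=0]+\phi_{r+1}(w,a)-\phi_{r+1}(v,a).
\end{align*}
Let $G_\sigma$ be the subdivided lift. Since $|\Gamma|=O(d^3)$, it has $n=O(B^{1+4\eta})$ vertices.

Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}\label{lem:far}
The graph $G_1$ is always $C_k$-free. With probability at least $1/(18\ell)$, the graph $G_0$ is $\eps$-far from $C_k$-free for every $\eps<1/(18\ell k)$.
\end{lemma}

\begin{lemma}\label{lem:indist}
For a deterministic algorithm making $q=\lfloor B^{1-\eta}\rfloor$ port queries, the distributions of the answers for $\sigma=0$ and $\sigma=1$ are at total variation distance $o(1)$, uniformly over all such algorithms.
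\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a constant number of repetitions, reduce the error probability of a given tester to $1/(60\ell)$. It then rejects $G_1$ with probability at most $1/(60\ell)$, and rejects $G_0$ with probability at least $1/(20\ell)$. By Lemma~\ref{lem:indist} and averaging over its coins, it makes more than $q$ queries. So the original tester makes $\Omega(B^{1-\eta})$ queries, which is $\Omega(n^{(1-\eta)/(1+4\eta)})=\Omega(n^{1-5\eta})$.

By the maximality of $r$, we have $39(r+1)^2\geq26(r+1)(r+2)\geq\ell>k/(2t)$. Hence $5\eta<\frac{10}3\sqrt{78t/k}<30\sqrt{t/k}$.
\end{proof}

\subsection{The distance to $C_k$-freeness}

\begin{claim}\label{clm:zero}
A transversal cycle has voltage zero if and only if it is monochromatic and $\sigma=0$.
\end{claim}

\begin{proof}
Let $j\leq r$, and suppose that the edges of the cycle agree on $a_{\leq j-1}$. Then the masks $\phi_j$ cancel along it. Let $x_i$ be the coordinate $a_j$ of its edge in layer $i$. The $j$th component of the voltage is
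\[
\Big(\sum_{i\geq1}(x_i-x_0),\ \sum_{i\geq1}(x_i^2-x_0^2)\Big).
\]
The two sums have absolute values less than $\ell K_j$ and $\ell K_j^2$, respectively. So they vanish in $\Gamma_j$ only if they vanish as integers. In that case
\[
\sum_i(x_i-x_0)^2=\sum_i(x_i^2-x_0^2)-2x_0\sum_i(x_i-x_0)=0,
\]
and all $x_i$ are equal. By induction on $j$, the first $r$ components vanish exactly when the cycle is monochromatic. The last component then equals $\sigma$.
\end{proof}

The next claim uses only the definition of $b$ and the relation $d=bK^*$, where $K^*\geq1$ is the number of colors.

\begin{claim}\label{clm:packing}
With probability at least $1/(18\ell)$, the base graph has at least $Bd/(18\ell)$ edge-disjoint monochromatic transversal cycles.
\end{claim}

\begin{proof}
Let $\zeta=b^{\ell-1}/B$, so that $1/(3\ell)\leq\zeta\leq1/(2\ell)$ for large $B$. A potential transversal cycle is given by a vertex of each $V_i$ and two of its ports. So the expected number of monochromatic transversal cycles is
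\[
(Bd^2)^\ell\,(Bd)^{-\ell}\,(K^*)^{-(\ell-1)}=d\,b^{\ell-1}=\zeta Bd .
\]

Condition on a particular cycle $C$ being present and monochromatic. Another such cycle that shares an edge with $C$ differs from $C$ in a set of $y$ layers, where $1\leq y\leq\ell-1$. Suppose these layers form $z\geq1$ maximal cyclic intervals. There are at most $B^{y-z}d^{2y}$ choices for the new edges. Each new edge is present, with the color of $C$, with probability at most $1/((Bd-1)K^*)$, independently across layers.

Thus this set of layers contributes at most $(1+o(1))b^y/B^z$ cycles in expectation. For each of the $\ell$ sets with $y=\ell-1$, this is $(1+o(1))\zeta$. For every other set it is $o(1)$. So $C$ shares an edge with another monochromatic transversal cycle with probability at most $\ell\zeta+o(1)\leq2/3$.

The number of monochromatic transversal cycles that share no edge with another one therefore has expectation at least $\zeta Bd/3$. This number never exceeds $Bd$. Hence it is at least $\zeta Bd/6$ with probability at least $\zeta/6$.
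\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
A cycle of $G_\sigma$ is a union of whole paths between hubs. Since $\lambda_0>k/2$, a $k$-cycle uses at most one path from layer $0$.

If it uses none, then it uses an even number of paths, because the base graph without layer $0$ is bipartite. Its length is then divisible by $2t$, which is impossible. If it uses one, then the rest of the cycle leads from $V_1$ to $V_0$ through layers $1,\dots,\ell-1$, using exactly $\ell-1$ paths. So the cycle comes from a transversal cycle of voltage zero. By Claim~\ref{clm:zero}, $G_1$ is $C_k$-free.

By Claims~\ref{clm:zero} and~\ref{clm:packing}, with probability at least $1/(18\ell)$ the graph $G_0$ has $Bd|\Gamma|/(18\ell)=m/(18\ell k)$ edge-disjoint $k$-cycles.
\end{proof}

\subsection{The two distributions are indistinguishable}

Fix $\sigma$ and a deterministic algorithm. We may assume that it makes exactly $q$ queries, each at an unrevealed port. An \emph{outcome} consists of the base graph, its colors, and the sequence of answers.

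For $0\leq j\leq r$, define a multigraph $H_j$ whose edges are the revealed edges. An edge from $v$ to $w$ with color $a$ connects the \emph{nodes} $(v,a_{\leq j})$ and $(w,a_{\leq j})$. Thus $H_{j+1}$ is obtained from $H_j$ by splitting each node according to the coordinate $a_{j+1}$ of its edges. These graphs are determined by the outcome, but the algorithm is not told them for $j\geq1$.

We call the connected components of $H_j$ \emph{$j$-clusters}. A cluster is \emph{large} if it has at least $B^{1/3}$ edges. At the end of the run, let $Q_j$ be the total number of edges in large $j$-clusters. Let $\chi_j$ be the \emph{cycle rank} of $H_j$, that is, the number of edges outside a spanning forest.

The degree of a node of $H_j$ is at most a binomial variable with mean $2d_j\geq2b$. By the Chernoff bound and a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:degree}
\text{$H_j$ has maximum degree at most $4d_j$, for every $j$.}
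\end{equation}

The first claim says that small clusters contain few cycles.

\begin{claim}\label{clm:rank}
For each $j$, with probability at least $1-1/B$ we have $\chi_j\leq3B^{1/3}+3Q_j^2/B+\log B$.
\end{claim}

\begin{proof}
Consider query number $\tau$, made at a port of a vertex $v$. Condition on all masks, on all earlier answers, on the colors of the earlier edges, and on the color $a$ of the new edge. Let $x_\tau$ be the current number of edges in the $j$-cluster of $(v,a_{\leq j})$.

This cluster has at most $x_\tau$ nodes in the set $V_i$ that the new edge enters. The other end of the new edge is uniform among at least $Bd-q\geq Bd/2$ ports. Hence
\begin{equation}\label{eq:close}
\Pr[\text{query $\tau$ closes a cycle in $H_j$}]\leq 2x_\tau/B .
\end{equation}
The number of queries that close a cycle is $\chi_j$. Applying $1+z\leq e^z$ at each step gives $\Ex\big[2^{\chi_j}\exp(-2\sum_\tau x_\tau/B)\big]\leq1$. By Markov's inequality, $\chi_j\leq3\sum_\tau x_\tau/B+\log B$ with probability at least $1-1/B$.

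The steps with $x_\tau<B^{1/3}$ contribute at most $qB^{1/3}\leq B^{4/3}$ to the sum. Every other step adds an edge to a large cluster. So there are at most $Q_j$ other steps, and each contributes at most $Q_j$.
\end{proof}

The second claim says that the algorithm learns about $a_{j+1}$ only through the cycles of $H_j$. Define \emph{Experiment $j$} by running the same algorithm with the components $g_{j+1},\dots,g_{r+1}$ of every voltage replaced by independent uniform values. Write $\Pr_j$ for probabilities in this experiment. There, neither the answers nor $H_j$ depend on the coordinate $a_{j+1}$ of any color. So, given $H_j$, these coordinates are independent and uniform.

\begin{claim}\label{clm:measure}
Let $\calE$ be a set of outcomes, all of which have $\chi_j\leq\chi$. Then $\Pr[\calE]\leq|\Gamma|^{\chi}\cdot\Pr_j[\calE]$.
\end{claim}

\begin{proof}
Fix an outcome in $\calE$, and condition on its base graph and colors. The algorithm is deterministic. So the outcome occurs exactly when its $q$ listed edges have their listed voltages. The components $g_1,\dots,g_{r+1}$ are conditionally independent, and the first $j$ have the same distribution in both experiments.

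Let $j'>j$. A spanning forest of $H_j$ has at least $q-\chi$ edges, and these edges also form a forest in $H_{j'-1}$. The masks $\phi_{j'}$ are independent uniform values on the nodes of $H_{j'-1}$. Their differences along the edges of a forest are therefore independent and uniform.

So $g_{j'}$ takes its $q$ listed values with probability at most $|\Gamma_{j'}|^{-(q-\chi)}$. In Experiment $j$ this probability is $|\Gamma_{j'}|^{-q}$. Multiplying over all $j'>j$ and summing over the outcomes proves the claim.
\end{proof}

To use Claim~\ref{clm:measure}, we need an exponentially small failure probability in Experiment $j$. This is provided by the next claim, which is proved in Appendix~\ref{app:prob}.

\begin{claim}\label{clm:perc}
Let $H$ be a loopless multigraph with at most $Q$ edges and cycle rank at most $\chi$. Color its edges independently and uniformly with $K$ colors, and obtain $H'$ by splitting each node into one node per color. Let $h,P\geq1$ be integers, let $\Delta\geq2$, and put
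\[
Y=4QK^{-h}+4P(h+1)\Delta^h .
\]
With probability at least $1-2^{-P}$, either $H'$ has a node of degree greater than $\Delta$, or both of the following hold.
\begin{enumerate}
\item\label{it:big} The components of $H'$ with at least $4\Delta^h$ edges have at most $2Y+5\chi\Delta^h$ edges in total.
\item\label{it:long} The components of $H'$ that contain a path of $2h+1$ edges have at most $3Y\Delta^h+5\chi\Delta^h$ edges in total.
\end{enumerate}
\end{claim}

Define $\delta_j=\eta(j+2)/2$. Then $\delta_0=\eta$ and $\delta_{r-1}=1/3$.

\begin{claim}\label{clm:induct}
For each $0\leq j\leq r-1$, with probability $1-o(1)$ we have
\[
Q_j=\tO(B^{1-\delta_j})\qquad\text{and}\qquad\chi_j=\tO(B^{1-2\delta_j}).
\]
\end{claim}

\begin{proof}
Since $\delta_j\leq1/3$, the second bound follows from the first by Claim~\ref{clm:rank}. We prove the first by induction on $j$. For $j=0$ it holds because $Q_0\leq q$.

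Let $j\leq r-2$, and let $Q=\tO(B^{1-\delta_j})$ and $\chi=\tO(B^{1-2\delta_j})$ be the deterministic bounds given by the induction hypothesis. Let $H$ be the union of the large $j$-clusters, with edges colored by $a_{j+1}$. Every large $(j+1)$-cluster is a component of $H'$. We use Claim~\ref{clm:perc} with
\[
K=K_{j+1},\qquad\Delta=4d_{j+1},\qquad h=\frac{(j+1)(j+2)}2,\qquad P=\lceil\chi\log|\Gamma|+\log B\rceil .
\]

Let $\calE$ be the event that $Q_j\leq Q$, that $\chi_j\leq\chi$, and that $H'$ has maximum degree at most $\Delta$, but one of the two items of Claim~\ref{clm:perc} fails. Conditioning on $H_j$ gives $\Pr_j[\calE]\leq2^{-P}$. By Claim~\ref{clm:measure}, $\Pr[\calE]\leq|\Gamma|^\chi2^{-P}\leq1/B$. Together with~\eqref{eq:degree} and the induction hypothesis, this shows that both items hold in the real experiment with probability $1-o(1)$.

We have $K^h\geq B^{\eta/2}$ and $\Delta^h=O(B^{\eta(j+1)/2})=o(B^{1/3})$. So Item~\ref{it:big} covers all large $(j+1)$-clusters, and
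\[
Q_{j+1}=\tO\big(B^{1-\delta_j-\eta/2}+B^{1-2\delta_j+\eta(j+1)/2}\big).
\]
Both exponents are equal to $1-\delta_{j+1}$.
\end{proof}

Call a cycle of $H_r$ \emph{winding} if it has an odd number of edges in layer $0$.

\begin{claim}\label{clm:winding}
With probability $1-o(1)$, the graph $H_r$ has no winding cycle.
\end{claim}

\begin{proof}
By Claim~\ref{clm:induct}, there is a bound $\chi=\tO(B^{1/3})$ such that $\chi_{r-1}\leq\chi$ with probability $1-o(1)$. We repeat the argument of that claim for $H=H_{r-1}$, colored by $a_r$, with
\[
Q=q,\qquad K=K_r,\qquad\Delta=4b,\qquad h=2r(r+1),\qquad P=\lceil\chi\log|\Gamma|+\log B\rceil .
\]
As before, Claims~\ref{clm:measure} and~\ref{clm:perc} and the bound~\eqref{eq:degree} show that Item~\ref{it:long} holds with probability $1-o(1)$.

Since $\ell-1\geq13h$, we have $b^h\leq B^{1/13}$. Also $K^h\geq B^{4/3}/b^h\geq q$. Hence $Y=\tO(B^{1/3+1/13})$.

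Call an $r$-cluster \emph{long} if it contains a path of $\ell-1$ edges, and note that $\ell-1\geq2h+1$. By Item~\ref{it:long}, with probability $1-o(1)$ the long clusters have at most $T$ edges in total at the end of the run, where
\[
T=\tO(B^{1/3+2/13})=\tO(B^{19/39}).
\]
The number of edges in long clusters never decreases during the run. Stop the run if it exceeds $T$, which happens with probability $o(1)$. Before stopping, at most $T+1$ queries start from a node of a long cluster. By~\eqref{eq:close}, each of them closes a cycle with probability at most $2T/B$. So the probability that some query closes a cycle in an already long cluster is $O(T^2/B)+o(1)=o(1)$.

Finally, traverse a cycle and count its forward edges minus its backward edges in each layer. This number is the same for all layers, and for a winding cycle it is odd. So a winding cycle has at least $\ell$ edges. Its last revealed edge would close a cycle in an already long cluster.
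\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
Consider an outcome for which $H_r$ has no winding cycle. Then there is a function $f$ from the nodes of $H_r$ to $\Z_2$ that changes its value across exactly the edges of layer $0$. Adding $f$ to the masks $\phi_{r+1}$ preserves their distribution. On the revealed edges, it has the same effect as flipping $\sigma$.

So this outcome is equally likely for $\sigma=0$ and $\sigma=1$. By Claim~\ref{clm:winding}, such outcomes have total probability $1-o(1)$. None of the estimates above depends on the algorithm.
\end{proof}

\section{A lower bound of $\Omega(n^{3/8})$ for testing $C_8$-freeness}\label{sec:eight}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Take the random base graph of Section~\ref{sec:main} with $\ell=4$, a single color, and $d=b=\lfloor(B/8)^{1/3}\rfloor$. Let $\Gamma$ be trivial and let all $\lambda_i=2$. The subdivided lift $G$ has $n=\Theta(B^{4/3})$ vertices. By Claim~\ref{clm:packing}, it is $\eps$-far from $C_8$-free with probability at least $1/72$.

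Consider a one-sided error tester that makes $q\leq\sqrt B$ queries. Whenever a query or its answer mentions an inner vertex of a path, reveal the corresponding base edge. This takes $O(q)$ port queries. As in~\eqref{eq:close}, the revealed base edges form a forest with probability $1-O(q^2/B)$.

In that case, the answers are also consistent with an $n$-vertex forest that has at least $n/2$ edges. To build it, keep the revealed paths. For each hub that was mentioned or lies on a revealed path, attach a new leaf at each unrevealed port. Use previously unmentioned vertices as the leaves; only $O(qd)=o(n)$ are needed. Then arrange all remaining unmentioned vertices in a path.

The tester must accept this forest, so it accepts $G$. Its rejection probability is therefore $O(q^2/B)$. Since this probability is at least $\frac23\cdot\frac1{72}$, we get $q=\Omega(\sqrt B)=\Omega(n^{3/8})$.
\end{proof}

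\appendix

\section{A probabilistic claim}\label{app:prob}

The proof below bounds an upper tail by counting tuples of disjoint copies, a standard method (see~\cite{JR}).

\begin{proof}[Proof of Claim~\ref{clm:perc}]
Fix a rooted spanning forest of $H$ before choosing the colors. Suppose a forest edge $e$ is followed by at least $h$ more edges on its way to the root. The \emph{tail} of $e$ is then the path formed by $e$ and the next $h$ edges. Call $e$ \emph{deep} if it has a tail and this tail is monochromatic.

\smallskip\noindent\textsf{There are few deep edges.}
Let $W$ be the number of ordered $P$-tuples of deep edges whose tails are pairwise edge-disjoint. Edge-disjoint tails are monochromatic independently, each with probability $K^{-h}$. So $\Ex[W]\leq(QK^{-h})^P$.

Suppose $H'$ has maximum degree at most $\Delta$. Then each edge lies on at most $1+\Delta+\dots+\Delta^h\leq2\Delta^h$ monochromatic tails. So each monochromatic tail shares an edge with at most $D=2(h+1)\Delta^h$ monochromatic tails, itself included.

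If there are at least $Y=4QK^{-h}+2PD$ deep edges, then choosing the entries of a tuple one at a time gives
\[
W\geq(Y-PD)^P\geq(2QK^{-h})^P .
\]
By Markov's inequality, this has probability at most $2^{-P}$. From now on we assume that $H'$ has maximum degree at most $\Delta$ and that there are fewer than $Y$ deep edges.

\smallskip\noindent\textsf{Bounding the components.}
Deleting the non-forest edges from $H'$ leaves monochromatic rooted subtrees of the forest, which we call \emph{fragments}. An edge of a fragment is deep unless it lies within the top $h$ levels of that fragment. So each fragment has at most $2\Delta^h$ edges that are not deep.

Consider first the components of $H'$ that contain a non-forest edge. Together they contain at most $\chi$ non-forest edges and at most $2\chi$ fragments. So they have at most $5\chi\Delta^h$ edges that are not deep.

Every other component is a single fragment. If it has at least $4\Delta^h$ edges, then at least half of them are deep. This proves Item~\ref{it:big}. If it contains a path of $2h+1$ edges, then its depth exceeds $h$, so it contains a deep edge. There are fewer than $Y$ such fragments. The total in Item~\ref{it:long} is therefore at most $Y+2Y\Delta^h+5\chi\Delta^h\leq3Y\Delta^h+5\chi\Delta^h$.
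\end{proof}

\end{document}
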